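\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\begin{center}
{\Large An elementary proof of the maximality theorem for C*-algebras with periodic flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract. }Peligrad and Zsid\'{o} characterized, by a spectral
condition, the periodic C*-dynamical systems whose analytic elements form a
maximal norm-closed subalgebra. We give a short proof of their theorem in full
generality. Apart from basic C*-algebra theory, it uses only Fej\'{e}r's
theorem and the Neumann series.

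\bigskip

\section{Introduction}

By a theorem of Wermer [7], no closed algebra lies strictly between the disk
algebra and the algebra $C(\mathbf{T})$ of continuous functions on the unit
circle. Cohen [2] found an elementary proof, in which $\overline{z}$ is
obtained from a non-analytic function by means of a geometric series.

Suppose now that $\mathbf{T}$ acts non-trivially on an arbitrary C*-algebra
$A$. The role of the disk algebra is then played by the algebra
$A^{\alpha}([0,\infty))$ of analytic elements. Peligrad and Zsid\'{o}
[6, Theorem 13] proved that it is a maximal norm-closed subalgebra exactly when
the spectral subspaces satisfy a condition that they call (S). Our purpose is
to give a proof of this theorem at the level of Cohen's argument.

Section 2 fixes the notation. Section 3 contains an approximation lemma, valid
for any closed subalgebra of any C*-algebra (Lemma 1), and a resulting test for
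membership in an algebra that contains the analytic elements (Proposition 2).
In Section 4 we recall (S) and prove the theorem (Theorem 4). The sufficiency
of (S) follows from the test by a single induction. For the necessity, which
was already elementary, we give a condensed form of the argument of [6]. No
result of [6] is assumed.

The proof of sufficiency in [6] has two stages. The first shows that every
closed algebra containing $A^{\alpha}([0,\infty))$ is $\alpha$-invariant. It
passes to a W*-dynamical system and uses the standard form, hereditary
reflexivity, and the theorems of [8] on analytic functionals and on simply and
doubly invariant subspaces. The second stage determines the possible Arveson
spectra under (S) and treats the two resulting cases in turn. The proof below
needs neither stage. It takes place in the unitization of $A$, uses no
representations or linear functionals, and has no case distinction. The
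invariance, for periodic flows, comes out as a by-product (Corollary 3).

Before [6], maximality had been proved by Peligrad and Rubinstein [5] for
crossed products of simple unital C*-algebras by discrete archimedean ordered
groups. Later, Peligrad [4] extended the theorem of [6] to one-parameter C*-,
W*- and multiplier dynamical systems, by means of dual pairs of Banach spaces
and a version of the strong Connes spectrum. We do not treat these extensions.

Two ideas in Lemma 1 are borrowed. Cohen's proof [2] makes the unwanted Fourier
terms skew-adjoint by subtracting an analytic element, and then inverts an
element with strictly positive real part. The elements $r(1+r)^{-1}$, with
$r+r^{\ast}\geq0$, are a tool in the work of Blecher and Read on approximate
identities in operator algebras [1, Section 3]. We combine these ideas with the
inequality $(1+r)^{\ast}(1+r)\geq1+r+r^{\ast}$, which makes it unnecessary to
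have a unit in $A$ or a unitary in the role of the function $z$.

\section{Notations and preliminary results: Fourier coefficients for periodic flows}

Let $(A,\mathbf{T},\alpha)$ be a C*-dynamical system. We do not assume that $A$
is unital or separable. For subspaces $X,Y\subset A$, we write $XY$ for the
linear span of the products $xy$, and $X^{\ast}$ for the set of adjoints.
Closures are taken in norm and ideals are two-sided. Recall that every
C*-algebra has an approximate identity, and that consequently a closed ideal of
a closed ideal is an ideal of the whole algebra [3, Chapter 1].

For $n\in\mathbf{Z}$ put
\[
A_{n}=\{x\in A\mid\alpha_{z}(x)=z^{n}x\text{ for all }z\in\mathbf{T}\},\qquad
P_{n}(x)=\int_{\mathbf{T}}z^{-n}\alpha_{z}(x)\,dz,
\]
where $dz$ is the normalized Haar measure. Then $P_{n}$ is a contractive
projection onto $A_{n}$ which vanishes on $A_{k}$ for $k\neq n$, and $A_{0}$ is
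the fixed point algebra. Directly from the definitions,
$A_{n}^{\ast}=A_{-n}$, $A_{n}A_{k}\subset A_{n+k}$, and
\begin{equation}
P_{n}(yx)=yP_{n-k}(x),\quad P_{n}(xy)=P_{n-k}(x)y\qquad(x\in A,\ y\in A_{k}).
\label{module}
\end{equation}
Fej\'{e}r's theorem, applied at $z=1$ to the continuous function
$z\mapsto\alpha_{z}(x)$, gives
\begin{equation}
x=\lim_{N\rightarrow\infty}\sum_{|n|<N}\Bigl(1-\frac{|n|}{N}\Bigr)P_{n}(x)
\qquad(x\in A). \label{fejer}
\end{equation}

The Arveson spectrum of the action is $sp(\alpha)=\{n\mid A_{n}\neq\{0\}\}$,
and the algebra of analytic elements is
\[
A^{\alpha}([0,\infty))=\{x\in A\mid P_{n}(x)=0\text{ for all }n<0\}.
\]
We abbreviate it to $A_{\geq0}$. By (\ref{fejer}), it is the closed linear span
of the $A_{n}$ with $n\geq0$. If $\alpha\neq id$, then the symmetric set
$sp(\alpha)$ contains a non-zero integer, so $A_{\geq0}\neq A$.

\section{Membership in subalgebras containing $A^{\alpha}([0,\infty))$}

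The only estimate in the paper is in the next lemma, in which the action plays
no role.

\begin{lemma}
Let $R$ be a closed subalgebra of a C*-algebra $A$, and let $a\in A$. If
$a^{\ast}a\in\overline{R+R^{\ast}}$, then $a\in\overline{aR}$.
\end{lemma}

\begin{proof}
Fix $t>0$ and choose $r_{1},r_{2}\in R$ with
$\Vert ta^{\ast}a-r_{1}-r_{2}^{\ast}\Vert\leq1$. Taking the self-adjoint part,
we get $\Vert ta^{\ast}a-r-r^{\ast}\Vert\leq1$, where
$r=(r_{1}+r_{2})/2\in R$. Thus $1+r+r^{\ast}\geq ta^{\ast}a\geq0$ in the
unitization of $A$, and $u=1+r$ satisfies
\[
u+u^{\ast}\geq1,\qquad u^{\ast}u=1+r+r^{\ast}+r^{\ast}r\geq ta^{\ast}a.
\]
By the first inequality, for small $\delta>0$,
\[
\Vert1-\delta u\Vert^{2}=\Vert1-\delta(u+u^{\ast})+\delta^{2}u^{\ast}u\Vert
\leq1-\delta+\delta^{2}\Vert u\Vert^{2}<1.
\]
So $u$ is invertible, and $u^{-1}=\delta\sum_{k\geq0}(1-\delta u)^{k}$ is a
limit of polynomials in $r$. In particular, $ru^{-1}\in R$. By the second
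inequality, $t(au^{-1})^{\ast}(au^{-1})\leq1$. Therefore
\[
\Vert a-aru^{-1}\Vert=\Vert au^{-1}\Vert\leq t^{-1/2}.
\]
Since $t$ is arbitrary, $a\in\overline{aR}$.
\end{proof}

\bigskip

For the rest of this section, $B$ is a closed subalgebra of $A$ containing
$A_{\geq0}$. Define
\[
I_{B}=\overline{\sum_{n\geq1}A_{n}P_{-n}(B)}\subset A_{0}.
\]
This is a closed ideal of $A_{0}$, because $A_{0}A_{n}\subset A_{n}$ and, by
(\ref{module}), $P_{-n}(B)A_{0}=P_{-n}(BA_{0})\subset P_{-n}(B)$.

\begin{proposition}
Let $a\in A$. If $a^{\ast}a\in I_{B}$ and $aA_{k}\subset B$ for all $k\geq1$,
then $a\in B$.
\end{proposition}

\begin{proof}
Put
\[
R=\overline{\sum_{k\geq1}(A_{k}+A_{k}B)},\qquad V=\overline{R+R^{\ast}}.
\]
Then $R$ is a closed right ideal of $B$, hence a closed subalgebra of $A$, and
$aR\subset B$ by hypothesis. The space $V$ contains $A_{k}$ for every $k\neq0$.
By (\ref{fejer}), it contains $x-P_{0}(x)$ for every $x\in A$, and taking
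$x\in R$ we see that $P_{0}(R)\subset V$. For $n\geq1$, (\ref{module}) gives
\[
A_{n}P_{-n}(B)=P_{0}(A_{n}B)\subset P_{0}(R)\subset V.
\]
Hence $a^{\ast}a\in I_{B}\subset V$, and Lemma 1 yields
$a\in\overline{aR}\subset B$.
\end{proof}

\bigskip

The following consequence is the periodic case of [6, Corollary 6]. It will not
be used in Section 4.

\begin{corollary}
The algebra $B$ is $\alpha$-invariant.
\end{corollary}

\begin{proof}
By (\ref{fejer}), it is enough to show that $P_{n}(B)\subset B$ for all $n$.
This is clear for $n\geq0$. Let $m\geq1$, suppose that it holds for all $n>-m$,
and let $a=P_{-m}(b)$ with $b\in B$. Then $a^{\ast}a\in I_{B}$, and
$ay=P_{k-m}(by)\in B$ for $y\in A_{k}$, $k\geq1$. By Proposition 2, $a\in B$.
\end{proof}

\section{The spectral condition (S): Maximality of $A^{\alpha}([0,\infty))$}

For $n\geq1$ let $J_{n}=\overline{A_{n}A_{-n}}$. This is a closed ideal of
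$A_{0}$, and it is non-zero exactly when $n\in sp(\alpha)$. The condition of
Peligrad and Zsid\'{o} reads:

\bigskip

(S) The ideals $J_{n}$, for $n\in sp(\alpha)$, $n\geq1$, are all equal to one
non-zero ideal $J$, and $J$ is a simple C*-algebra.

\bigskip

Here is their theorem [6, Theorem 13].

\begin{theorem}
For a C*-dynamical system $(A,\mathbf{T},\alpha)$ with $\alpha\neq id$, these
two statements are equivalent:\newline
i) The system satisfies (S).\newline
ii) $A^{\alpha}([0,\infty))$ is maximal among the proper norm-closed
subalgebras of $A$.
\end{theorem}

\begin{proof}
i) $\Rightarrow$ ii) Let $B$ be a closed subalgebra of $A$ that strictly
contains $A_{\geq0}$. There are $b\in B$ and $n\geq1$ with $c=P_{-n}(b)\neq0$.
Then $0\neq c^{\ast}c\in I_{B}$, while $I_{B}\subset J$ by (S). Since $J$ is
simple, $I_{B}=J$.

We know that $A_{j}\subset B$ for $j\geq0$. Let $m\geq1$ and suppose that
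$A_{j}\subset B$ for all $j>-m$. Every $a\in A_{-m}$ satisfies
\[
a^{\ast}a\in J_{m}\subset J=I_{B}\qquad\text{and}\qquad
aA_{k}\subset A_{k-m}\subset B\quad(k\geq1),
\]
so $A_{-m}\subset B$ by Proposition 2. By induction $B$ contains every $A_{j}$,
and (\ref{fejer}) gives $B=A$.

\medskip

ii) $\Rightarrow$ i) Let $d$ be the least positive integer in $sp(\alpha)$, and
let $I$ be a non-zero closed ideal of $J_{d}$, hence of $A_{0}$. It suffices to
prove that
\begin{equation}
J_{n}\subset I\qquad\text{for all }n\geq1. \label{claim}
\end{equation}
Indeed, the case $n=d$ shows that $J_{d}$ is simple. The case $I=J_{d}$ then
shows that every non-zero $J_{n}$ is an ideal of $J_{d}$, and so equals $J_{d}$.

Following [6], we consider the algebra that leaves a suitable subspace
invariant:
\[
M=\overline{A_{\geq0}+AI},\qquad B=\{x\in A\mid xM\subset M\}.
\]
Clearly $B$ is a closed subalgebra containing $A_{\geq0}$. It also contains
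$X=A_{-d}I$, because $A_{k}=\{0\}$ for $0<k<d$ and
\[
XAI\subset AI,\qquad XA_{0}\subset AI,\qquad
XA_{k}\subset A_{k-d}\subset A_{\geq0}\quad(k\geq d).
\]
Moreover, $X$ is a non-zero subspace of $A_{-d}$, since
$\overline{A_{d}X}=\overline{J_{d}I}=I$. By maximality, $B=A$.

Now let $n\geq1$. As $A_{0}\subset M$ and $B=A$, we have
$A_{-n}A_{0}\subset M$. The projection $P_{-n}$ fixes $A_{-n}A_{0}$, vanishes
on $A_{\geq0}$, and maps $AI$ into $A_{-n}I$ by (\ref{module}). Hence
$A_{-n}A_{0}\subset\overline{A_{-n}I}$. Multiplying on the left by $A_{n}$, we
obtain
\[
J_{n}=\overline{J_{n}A_{0}}\subset\overline{J_{n}I}\subset I,
\]
which is (\ref{claim}).
\end{proof}

\bigskip

We close with two illustrations of the proof.

\begin{example}
Let $\mathbf{T}$ act on $A=C(\mathbf{T})$ by rotations, so that
$A_{n}=\mathbf{C}z^{n}$ and $J=\mathbf{C}1$. If a closed subalgebra $B$
strictly contains the disk algebra, then in Proposition 2 we have $R=zB$ and
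$1\in\overline{R+R^{\ast}}$. Lemma 1, with $a=z^{-1}$, gives
$z^{-1}\in z^{-1}R=B$. This is in essence Cohen's proof of Wermer's theorem.
\end{example}

\begin{example}
As in [6, Example 15], let $A=M_{2}(D)$ with $D$ a simple C*-algebra, and let
$\alpha_{z}$ be conjugation by $\mathrm{diag}(z,1)$. Then
$sp(\alpha)=\{-1,0,1\}$ and (S) holds with $J$ the upper left corner, so the
upper triangular matrices form a maximal closed subalgebra. A non-zero
$a\in A_{-1}$ has $a^{\ast}a\in J$ but $aa^{\ast}\notin J$. Since Lemma 1 asks
nothing of $aa^{\ast}$, systems of this kind need no separate treatment.
\end{example}

\bigskip

{\Large References}

\bigskip

1. D. P. Blecher and C. J. Read, Operator algebras with contractive approximate
identities II, J. Funct. Anal. 264 (2013), 1049--1067; arXiv:1206.4022.

2. P. J. Cohen, A note on constructive methods in Banach algebras, Proc. Amer.
Math. Soc. 12 (1961), 159--163.

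3. G. K. Pedersen, C*-algebras and their automorphism groups, Academic Press,
London, 1979.

4. C. Peligrad, A solution of the maximality problem for one-parameter
dynamical systems, arXiv:1611.06261.

5. C. Peligrad and S. Rubinstein, Maximal subalgebras of C*-crossed products,
Pacific J. Math. 110 (1984), 325--333.

6. C. Peligrad and L. Zsid\'{o}, Maximal subalgebras of C*-algebras associated
with periodic flows, arXiv:1112.0707.

7. J. Wermer, On algebras of continuous functions, Proc. Amer. Math. Soc. 4
(1953), 866--869.

8. L. Zsid\'{o}, Spectral and ergodic properties of the analytic generators,
J. Approximation Theory 20 (1977), 77--138.

\end{document}
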